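\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\G}{\mathcal G}
\newcommand{\LL}{\mathcal L}
\newcommand{\EE}{\mathcal E}
\newcommand{\di}{\mathrm d}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\one}{\mathbf 1}

\title[The Airy correction to the speed of adaptation]{The Airy correction to the speed of adaptation: an Eulerian analysis of the Moran process with Brownian mutation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
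We consider a Moran population of fixed size $N$ in which fitness mutates as a Brownian motion and selection is linear in fitness. We prove that its long-run speed of adaptation $v_N$ satisfies
\[
\log N=\frac{v_N^3}{24}+\frac{\alpha v_N}{2}+O(\log v_N),
\]
where $-\alpha=-2.338\ldots$ is the largest zero of the Airy function. The second term was predicted in the physics literature, and is the counterpart for fitness waves of the Brunet--Derrida correction. We test the Eulerian equation for the stationary law against nonlinear functionals of the empirical measure. This shows that the exponential moments of the population follow the deterministic replicator dynamics almost up to a critical exponent. The speed is then found by comparing the integrated mean fitness with parabolas.
\end{abstract}

\maketitle

\section{Introduction}

In a large asexual population many beneficial mutations compete at the same time, and the distribution of fitness moves as a travelling wave. Computing the speed of this wave is a central problem of population genetics \cite{TLK,RBW,YEC,F}. It belongs to a wider class of questions on fronts driven by a few particles at their tip \cite{BD,H}. In all of them, noise that is invisible in the bulk determines a macroscopic quantity. We first recall the deterministic and the stochastic descriptions of the wave.

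\medskip
\paragraph{\bf Replicator dynamics with mutation and the Moran process.}
Identify the type of an individual with its fitness $x\in\R$. If mutations are frequent and small, the distribution $\lambda$ of an infinite population solves
\begin{equation}\label{e:rep}
\partial_t\lambda=\partial_x^2\lambda+(x-m)\lambda,\qquad m=\int x\,\di\lambda(x).
\end{equation}
This equation selects no speed: solutions with compactly supported initial data accelerate forever \cite{TLK,AC}.

In the corresponding Moran process, $N$ fitness values $x_1,\dots,x_N$ perform Brownian motions, and individual $j$ adopts the fitness of individual $i$ at rate $(\nu+(x_i-x_j)^+)/N$. The constant $\nu\ge0$ is the rate of neutral resampling. This is the model of Yu, Etheridge and Cuthbertson \cite{YEC}, with the diffusive mutation of Tsimring, Levine and Kessler \cite{TLK}. Its mean fitness grows at a finite speed $v_N$.

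\medskip
\paragraph{\bf Our goal: the second term of the speed.}
In a frame moving at speed $v=2p$, equation \eqref{e:rep} has the formal solution $e^{2p^3/3-py}\Ai(p^2-y)$. It changes sign at $y=p^2+\alpha$, and near that point its size is roughly $e^{-p^3/3-\alpha p}$. Equating this size with $1/N$ leads to the prediction
\begin{equation}\label{e:pred}
\log N\approx\frac{v_N^3}{24}+\frac{\alpha v_N}{2}.
\end{equation}
Arguments of this kind were developed by Cohen, Kessler and Levine \cite{CKL} for an equation with a cutoff, and by Hallatschek \cite{H} for a model in which the constraint on the population size is modified so that the moment equations close. See also \cite{NH,F}.

The second term of \eqref{e:pred} comes from a Dirichlet eigenvalue at the tip, as does the Brunet--Derrida correction for Fisher--KPP fronts \cite{BD}. The latter was proved by B\'erard and Gou\'er\'e \cite{BG} and by Mueller, Mytnik and Quastel \cite{MMQ}. Their proofs use comparison principles, which are not available here: raising the fitness of one individual lowers the growth rate of all the others. Moreover, a fluctuation of the tip reaches the mean only after a time close to $v_N/2$, and then acts back on the tip \cite{F}. A proof of \eqref{e:pred} has to control this delayed feedback for all times.

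\medskip
\paragraph{\bf Novel contribution.}
We prove \eqref{e:pred} with an error $O(\log v_N)$. Equivalently (Theorem~\ref{t:main}),
\begin{equation}\label{e:intro}
v_N=(24\log N)^{1/3}-\frac{4\alpha}{(24\log N)^{1/3}}+O\Big(\frac{\log\log N}{(\log N)^{2/3}}\Big).
\end{equation}
The error amounts to multiplying $N$ by a power of $\log N$. This is the precision obtained in \cite{MMQ} for Fisher--KPP fronts.

We share the Eulerian viewpoint of Almi, Durastanti, Morandotti, Orlando and Solombrino \cite{ADMOS}. They test the law of a Moran process against $C^2$ functionals of the empirical measure. This separates a first-order replicator term from a second-order Fleming--Viot term, and the size of the latter decides whether the dynamics is deterministic. Their theorems concern compact strategy spaces and bounded times.

A similar separation appears here in the stationary regime, for the family of functionals $K(q)=\log\int e^{qx}\,\di\lambda$. Put $P=(3\log N)^{1/3}$. Theorem~\ref{t:approx} shows that the second-order term at $q=P-A$ has mean at most $e^{-cA^3}$, as soon as $A^3\ge C\log P$. Hence the present state determines the integrated mean fitness for almost a whole delay period. With this information, Airy test functions show that the integrated mean fitness is very unlikely to be touched from below by a parabola that is slightly too curved, or from above by one that is slightly too flat.

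The closest rigorous work is that of Roberts and Schweinsberg \cite{RS} and Liu and Schweinsberg \cite{LS}. They study a branching Brownian motion with position-dependent branching rate, in which particles do not interact, the speed is a given parameter, and the population size is free. We borrow from \cite{RS} the barrier at the Airy zero and the Airy-weighted martingale, which follow the strategy of \cite{BBS}. For populations of fixed size with discrete mutations, the order of magnitude of the speed is studied in \cite{YEC,K1,K2}, and leading-order results for rare mutations are proved in \cite{DM,S}. We know of no earlier proof of the Airy term for a population of fixed size.

Three further tools are classical: cumulant generating functions for selection--mutation equations \cite{Bu}, fractional moments as a way to rule out the concentration of random weights \cite{KP}, and comparison by touching, from the theory of viscosity solutions \cite{CIL}.

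\medskip
\paragraph{\bf Outline of the paper.}
Section~\ref{s:pre} fixes the notation. Section~\ref{s:main} defines the process and states the two theorems, and Section~\ref{s:ex} gives an application. Theorem~\ref{t:approx} is proved in Section~\ref{s:approx}, and Theorem~\ref{t:main} in Section~\ref{s:proof}.

\section{Preliminaries}\label{s:pre}

Throughout, $\nu\ge0$ is fixed, $N\ge2$, and $P=(3\log N)^{1/3}$. Unless stated otherwise, $c$ and $C$ are positive constants depending only on $\nu$.

For $x\in\R^N$, let $m$ and $\Var$ be the mean and variance of $\lambda=\frac1N\sum_i\delta_{x_i}$, and let $\Delta=\max_ix_i-m$. For $q\ge0$ we set
\[
K(q)=\log\frac1N\sum_ie^{qx_i},\qquad w_i(q)=\frac{e^{qx_i}}{\sum_je^{qx_j}},\qquad d_{ij}=w_i-w_j,\qquad \omega=\sum_iw_i^2 .
\]
The function $K$ is convex, $K(q)\ge qm$, and $K'=\sum_iw_ix_i$. For $q>0$ we also set
\begin{equation}\label{e:L}
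L(q)=\frac{K(q)+\log N}{q}-m,\qquad\text{so that}\qquad L(q)\ge\Delta,\quad L(q)\ge\frac{P^3}{3q}.
\end{equation}
We will often use the identity
\begin{equation}\label{e:cov}
\frac1N\sum_{i,j}(x_i-x_j)^+(f_i-f_j)=\sum_i(x_i-m)f_i,\qquad f\in\R^N.
\end{equation}
The next lemma expresses the fact that the weights concentrate as $q$ grows.

\begin{lemma}\label{l:order}
Let $x_1\ge\dots\ge x_N$ and $0\le q\le\tilde q$, and mark with a tilde the quantities evaluated at $\tilde q$. Let $\phi\colon[0,1]\to[0,\infty)$ be nondecreasing. Then, both for $c_{ij}=1$ and for $c_{ij}=x_i-x_j$,
\[
\sum_{i\le j}c_{ij}\,\phi(d_{ij})(\tilde d_{ij}-d_{ij})\ge0 .
\]
In particular $\sum_iw_i\tilde w_i\ge\omega$, and both $\omega$ and $\sum_{i\le j}c_{ij}d_{ij}^2$ are nondecreasing in $q$.
\end{lemma}

\begin{proof}
Let $W_k=w_1+\dots+w_k$. For $j\ge k$, the ratio $w_j/W_k=1/\sum_{i\le k}e^{q(x_i-x_j)}$ is at most $1/k$ and is nonincreasing in $q$. Hence $W_k=(1+\sum_{j>k}w_j/W_k)^{-1}$ is nondecreasing, and so is
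\[
\sum_{i\le k}d_{ij}=W_k\,(1-kw_j/W_k),\qquad k\le j.
\]
For fixed $j$, the coefficients $c_{ij}\phi(d_{ij})$ are nonnegative and nonincreasing in $i\le j$. Summation by parts gives the inequality. For the last assertions take $\phi(d)=d$, and use $\tilde d^{\,2}-d^2\ge2d(\tilde d-d)$ and $\sum_{i\le j}d_{ij}\tilde d_{ij}=N\sum_iw_i\tilde w_i-1$.
\end{proof}

The Airy function solves $\Ai''(z)=z\Ai(z)$, and its largest zero $-\alpha$ is simple. On $(-\alpha,\infty)$ we have $0<\Ai<0.6$, and $\Ai'$, $\Ai''$ are bounded. It is log-concave there, since $\Ai'(z)^2-z\Ai(z)^2=\int_z^\infty\Ai^2>0$.

\section{Description of the process and main results}\label{s:main}

\subsection{The process and its Eulerian equation}
Let $x^{j\leftarrow i}$ be the vector obtained from $x$ by replacing $x_j$ with $x_i$. The Moran process $x(t)$ has generator
\begin{equation}\label{e:gen}
\G\Phi(x)=\sum_i\partial_i^2\Phi(x)+\frac1N\sum_{i,j}\big(\nu+(x_i-x_j)^+\big)\big(\Phi(x^{j\leftarrow i})-\Phi(x)\big).
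\end{equation}
We call its three parts mutation, resampling and selection. A subscript $t$ denotes evaluation at $x(t)$.

\begin{lemma}\label{l:erg}
The process does not explode. The centred process $(x_i-m)_i$ has a unique invariant law $\Lambda$, under which $R=\max_ix_i-\min_ix_i$ has a finite fourth moment. From every initial state,
\[
\frac{m_t}{t}\to v_N:=\int\Var\,\di\Lambda\qquad\text{almost surely.}
\]
If $\Phi\in C^2(\R^N)$ has bounded first and second derivatives, and $\Phi(x_1+a,\dots,x_N+a)=\Phi(x)+\beta a$ for all $a$, then
\begin{equation}\label{e:euler}
\int\G\Phi\,\di\Lambda=\beta v_N .
\end{equation}
\end{lemma}

\begin{proof}
In this proof constants may depend on $N$. Let $F=\log\sum_ie^{x_i}$ and $V=\sum_i(F-x_i)^4$. The function $V$ is translation invariant and comparable to $1+R^4$. Mutation and resampling contribute at most $C(1+R^4)$ to $\G V$. A selection event raises $F$ by at most $\log2$ and lowers no coordinate, so it raises $V$ by at most $C(1+R^3)$. Selection replaces the minimum by the maximum at rate $R/N$, and this lowers $V$ by at least $R^4-C(1+R^3)$. Thus
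\[
\G V\le-R^5/N+C(1+R^4)\le C-V.
\]
Between replacements the centred process is a Brownian motion in a hyperplane, and the replacement rates are locally bounded. So compact sets are small for the time-one skeleton. By \cite[Theorems 2.1, 4.2 and 6.1]{MT}, these two properties imply non-explosion, positive Harris recurrence, $\int V\di\Lambda<\infty$, and convergence of the expectation of every function dominated by $V$.

Now $\G m=\Var$, and the martingale part of $m$ has predictable quadratic variation at most $C\int(1+R^3)\,\di t$. The ergodic theorem and the strong law for martingales give the limit of $m_t/t$. The same bound holds for the martingale part of the translation invariant function $\Phi-\beta m$, and \eqref{e:euler} follows by stationarity.
\end{proof}

From now on $\PP$ and $\E$ refer to the process with initial law $\Lambda$. In particular $m_0=0$ and $\E m_t=v_Nt$.

\subsection{Main results}

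\begin{theorem}\label{t:main}
For every fixed $\nu\ge0$, as $N\to\infty$,
\[
v_N=2P-\frac{2\alpha}{P}+O\Big(\frac{\log P}{P^2}\Big).
\]
Equivalently, $\log N=v_N^3/24+\alpha v_N/2+O(\log v_N)$.
\end{theorem}

To state the second result, regard $K(q)$ as a function of $\lambda$. Its second differential in the direction $(\delta_{x_i}-\delta_{x_j})/N$ equals $-d_{ij}^2$. The second-order term of the Eulerian equation for this test function is therefore measured by
\[
\Gamma(q)=2q^2\omega+\frac1N\sum_{i,j}\big(\nu+(x_i-x_j)^+\big)d_{ij}^2,\qquad \gamma(q)=\E\,\Gamma(q).
\]
By Lemma~\ref{l:order}, $\Gamma$ and $\gamma$ are nondecreasing.

\begin{theorem}\label{t:approx}
Let $N$ be large, and let $A\le P/2$ satisfy $A^3\ge2\cdot10^6\log P$. Then
\[
\gamma(P-A)\le\exp(-10^{-5}A^3).
\]
\end{theorem}

\begin{remark}
The analogy with Fisher--KPP fronts \cite{BDMM} suggests that the expansion of $\log N$ contains a third term of order $\log v_N$. We do not determine its coefficient. Our constants depend on $\nu$, so the regime in which $\nu$ grows with $N$ is not covered.
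\end{remark}

\section{Examples and applications}\label{s:ex}

\subsection{General parameters}
Suppose that mutation has generator $D\partial_x^2-U\partial_x$, and that the replacement rate is $(\nu_0+s(x_i-x_j)^+)/N$. In the variables $(s/D)^{1/3}(x+Ut)$ and $(Ds^2)^{1/3}t$, this is \eqref{e:gen} with $\nu=\nu_0(Ds^2)^{-1/3}$. The mean trait therefore moves at speed $(D^2s)^{1/3}v_N-U$, with $v_N$ given by \eqref{e:intro}.

\subsection{The population size needed to halt fitness decline}
A drift $U>0$ models an excess of deleterious mutations. Large populations overcome such a bias \cite{YEC}. In the present model, Theorem~\ref{t:main} gives the critical size up to a power of $U$.

\begin{corollary}
Let $D=s=1$. There is $C$ such that, for all large $U$, the mean fitness tends almost surely to $+\infty$ if $\log N\ge U^3/24+\alpha U/2+C\log U$, and to $-\infty$ if $\log N\le U^3/24+\alpha U/2-C\log U$.
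\end{corollary}

\begin{proof}
Let $H_\pm(v)=v^3/24+\alpha v/2\pm C'\log(2+v)$. For $C'$ large, Theorem~\ref{t:main} gives $H_-(v_N)\le\log N\le H_+(v_N)$ for all $N\ge2$. The function $H_+$ is increasing on $[0,\infty)$, and $H_-$ is increasing for large $v$. So $v_N\le U$ forces $\log N\le H_+(U)$, and $v_N\ge U$ forces $\log N\ge H_-(U)$.
\end{proof}

\section{Approximate equation}\label{s:approx}

In the rest of the paper $N$ is large. For a solution of \eqref{e:rep} one has $\partial_tK=K'-m+q^2$. We begin with the version of this equation for the Moran process, and with some rough moment bounds.

\begin{lemma}\label{l:eq}
Let $q\colon[s,s+\tau]\to[0,\bar q]$ be affine. For $t\in[s,s+\tau]$,
\begin{equation}\label{e:K}
K_t(q(t))=K_s(q(s))+\int_s^t\big[(1+\dot q)K_r'(q(r))-m_r+q(r)^2\big]\di r+\log\EE_t,
\end{equation}
where $\EE$ is a positive local martingale with $\EE_s=1$, and
\begin{equation}\label{e:err}
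\PP\Big(\sup_{s\le t\le s+\tau}|\log\EE_t|>1\Big)\le20\,\tau\gamma(\bar q).
\end{equation}
\end{lemma}

\begin{proof}
Let $W=\sum_ie^{q(t)x_i}$. Resampling has no effect on the drift of a linear functional of $\lambda$. By \eqref{e:cov}, $(\partial_t+\G)W/W$ is therefore the integrand in \eqref{e:K}. Hence $\EE$ is a local martingale. A replacement multiplies $W$ by $1+d_{ij}$, so $\di\langle\EE\rangle_t=\EE_t^2\,\Gamma_t(q(t))\,\di t$. If $\sigma$ is the exit time of $\EE$ from $[e^{-1},e]$, then $\E(\EE_{\sigma\wedge(s+\tau)}-1)^2\le e^2\tau\gamma(\bar q)$. Chebyshev's inequality gives \eqref{e:err}.
\end{proof}

\begin{lemma}\label{l:mom}
We have $\E\Delta^2\le CP^6$ and $\E\sup_{t\le1}|m_t-m_0|^2\le CP^6$.
\end{lemma}

\begin{proof}
Let $n_y=\#\{i:x_i>y\}$, and let $x_{(1)}\ge\dots\ge x_{(N)}$ be the ordered coordinates. The function
\[
\Phi(x)=\int_\R\big[\log(1+n_y)-\one_{y<0}\log(1+N)\big]\di y=\sum_k x_{(k)}\log(1+1/k)
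\]
is convex and Lipschitz. The count $n=n_y$ decreases by one at rate $\nu n(N-n)/N$. It increases by one at this rate plus
\[
s_y=\sum_{x_i>y}(x_i-m)=\sum_{x_j\le y}(m-x_j).
\]
So replacements give $\log(1+n)$ no drift if $n=0$, and a drift at least $\frac{s_y}{3n}-\frac{\nu(N-n)}{Nn}$ if $n\ge1$. For $m\le y<m+\Delta$ this is at least $(y-m)/3-\nu$. For $y<m$ we have $s_y\ge(N-n)(m-y)$, so it is at least $-\nu\one_{m-y<3\nu}$.

Apply \eqref{e:euler} to mollifications of $\Phi$. Their mutation term is nonnegative by convexity, and they converge uniformly. We obtain
\[
\tfrac16\E\Delta^2-\nu\E\Delta-3\nu^2\le v_N\log(N+1).
\]
By concavity of the logarithm, $\G K(1)\le K'(1)-m+1\le\Delta+1$. Thus \eqref{e:euler} also gives $v_N\le1+\E\Delta$. It follows that $\E\Delta^2\le CP^6$ and $v_N\le CP^3$.

By \eqref{e:K} with $q\equiv1$,
\[
m_t\le K_t(1)\le m_0+\Delta_0+\int_0^t(1+\Delta_r)\,\di r+\log\EE_t ,
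\]
and $\PP(\sup_t\log\EE_t>y)\le e^{-y}$. For a lower bound, note that selection only increases $m$. Mutation and resampling add to $m$ a martingale with variance $2t(1+\nu v_N)/N$, and Doob's inequality concludes the proof.
\end{proof}

Theorem~\ref{t:approx} follows from two lemmas that feed into each other. The first says that small noise up to the exponent $n$ forces $L$ to be large.

\begin{lemma}\label{l:lead}
Let $n\in[P/2,P]$ be an integer and $q\in[n,P]$. Then
\[
\PP\big(L(q)<Pn-CP\big)\le CP^2\gamma(n).
\]
\end{lemma}

\begin{proof}
Set $Y_t=K_t(n)-K_t(n-1)$, and $D_j=K_{n-1}(j)-K_{n-1}(j-1)$ for $1\le j\le n$. We apply Lemma~\ref{l:eq} on $[0,n-1]$ with the constant exponents $n$ and $n-1$. We also apply it on each interval $[j-1,n-1]$, with the two exponents of slope $-1$ that start from $n$ and $n-1$. Outside an event of probability $CP^2\gamma(n)$, all the errors $|\log\EE|$ are at most $1$. Since $K'(n)\ge K'(n-1)$, we then have
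\[
Y_{j-1}\ge Y_0+(2n-1)(j-1)-2,\qquad \big|D_j-Y_{j-1}-n(n-1)+j(j-1)\big|\le2 .
\]
From here on we evaluate $K$ and $m$ at time $n-1$. As $D_1=K(1)\ge m$,
\[
D_j-m\ge D_j-D_1\ge(j-1)(2n-1-j)-6 .
\]
By convexity, $K(q)\ge\sum_jD_j+(q-n)D_n$. Therefore
\[
K(q)-qm\ge\tfrac23n^3+(q-n)n^2-CP^2=qn^2-\tfrac13n^3-CP^2 .
\]
Since $P/2\le q\le P$, this gives
\[
L(q)\ge n^2+\frac{P^3-n^3}{3P}-CP=Pn+\frac{(P-n)^3}{3P}-CP.
\]
The claim follows by stationarity.
\end{proof}

The second lemma says that a large value of $L$ spreads out the weights. It is a pointwise inequality, valid for every configuration.

\begin{lemma}\label{l:Q}
Fix $\theta\in(0,1/2]$ and let $Q(q)=\sum_iw_i(q)^{1+\theta}$. For $q>0$,
\[
\frac{(\G-\partial_q)Q}{Q}\le-\theta\big(1-\tfrac34\omega\big)\big(L(q)-(1+\theta)q^2\big)+\frac1q\log\frac1Q+13\nu .
\]
\end{lemma}

\begin{proof}
Let $\tilde q=(1+\theta)q$ and use tildes as in Lemma~\ref{l:order}. We have
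\[
Q=\frac{\sum_ie^{\tilde qx_i}}{(\sum_ie^{qx_i})^{1+\theta}},\qquad \frac{Q(x^{j\leftarrow i})}{Q(x)}=\frac{1+\tilde d_{ij}}{(1+d_{ij})^{1+\theta}}.
\]
We bound the three contributions to $\G Q/Q$.

\emph{Mutation.} A direct computation and the inequality $\sum_iw_i\tilde w_i\ge\omega$ give
\[
\frac1Q\sum_i\partial_i^2Q=\theta q\tilde q+(q\tilde q+\tilde q^2)\omega-2\tilde q^2\sum_iw_i\tilde w_i\le\theta q\tilde q(1-\omega).
\]

\emph{Resampling.} If $w_j\le1/2$, the above ratio is at most $(1+\tilde w_i)(1+6w_j)$. If $w_j>1/2$, it is at most $1/Q\le4$. In both cases it exceeds $1$ by at most $\tilde w_i+12w_j$. The contribution is thus at most $13\nu$.

\emph{Selection.} For $x_i\ge x_j$ write $d=d_{ij}\ge0$ and $\tilde d=\tilde d_{ij}$. Then
\[
\frac{1+\tilde d}{(1+d)^{1+\theta}}-1=\big[\tilde d-(1+\theta)d\big]+\big[(1+d)^{-\theta}-1+\theta d\big]-(\tilde d-d)\big[1-(1+d)^{-1-\theta}\big].
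\]
We sum with the weights $(x_i-x_j)^+/N$. By \eqref{e:cov}, the first term gives $K'(\tilde q)-m-(1+\theta)(K'(q)-m)$. The third term, with its sign, has a nonpositive sum by Lemma~\ref{l:order}. The second term is at most $\frac34\theta d^2$, and
\begin{equation}\label{e:sel}
\frac1N\sum_{i,j}(x_i-x_j)^+d_{ij}^2\le\sum_iw_i^2\,\frac1N\sum_j\big(\max_kx_k-x_j\big)=\Delta\omega\le L\omega .
\end{equation}

Since $\partial_q\log Q=(1+\theta)(K'(\tilde q)-K'(q))$, we have shown that
\[
\frac{(\G-\partial_q)Q}{Q}\le-\theta\big(K'(\tilde q)-m\big)+\theta q\tilde q+\theta\omega\big(\tfrac34L-q\tilde q\big)+13\nu .
\]
By convexity, $\theta K'(\tilde q)\ge(K(\tilde q)-K(q))/q=\theta(L+m)+q^{-1}\log Q$. It remains to use $\frac34L-q\tilde q\le\frac34(L-q\tilde q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:approx}]
Set
\[
J=[P-A,\,P-0.9A],\qquad \zeta(q)=L(q)-q^2,\qquad z=PA/10.
\]
Let $\gamma_*=\gamma(P-1.2A)$ if $A<0.4P$, and $\gamma_*=0$ otherwise. Note that $A\to\infty$ with $N$.

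\emph{Step 1: A lower bound for $\zeta$.} We claim that
\begin{equation}\label{e:zeta}
\PP(\zeta(q)<z)\le CP^2\gamma_*\qquad\text{for }q\in J.
\end{equation}
If $A\ge0.4P$, then $q\le0.64P$, and \eqref{e:L} gives $\zeta\ge P^2/10\ge z$. If $A<0.4P$, then $q^2\le P^2-1.4PA$. Lemma~\ref{l:lead} with $n=\lfloor P-1.2A\rfloor$ shows that $\zeta\ge0.2PA-CP\ge z$ outside an event of probability $CP^2\gamma_*$.

\emph{Step 2: A differential inequality in $q$.} Take $\theta=A/(20P)$ and $\kappa=\theta z/32=A^2/6400$. Then $\theta q^2\le z/2$. The first term in the bound of Lemma~\ref{l:Q} is at most $-\theta\zeta/8$ when $\zeta\ge z$, and at most $\theta(1+\theta)P^2$ in any case. The elementary inequality $Q\log(1/Q)\le aQ+e^{-a}$, with $a=\kappa A\le\kappa q$, gives $q^{-1}Q\log(1/Q)\le\kappa Q+e^{-\kappa A}$. Finally $13\nu\le\kappa$ for large $N$. Hence, for $q\in J$,
\[
(\G-\partial_q)Q\le-\frac{\theta}{16}(\zeta\vee z)Q+P^2\one_{\zeta<z}+e^{-\kappa A}.
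\]
By \eqref{e:sel} and $\omega\le Q$, we have $\Gamma\le(2q^2+2\nu+L)\omega\le CP(\zeta\vee z)Q$. Therefore
\[
\frac{\theta}{16}(\zeta\vee z)Q\ge\kappa Q+cP^{-2}\,\Gamma(q).
\]
By \eqref{e:euler}, $\E\,\G Q=0$. Since $|\partial_qQ|\le2R$, we may differentiate $y(q)=\E Q(q)$ under the expectation. Using \eqref{e:zeta} and the monotonicity of $\gamma$, we find
\[
y'\ge\kappa y+\eta\quad\text{on }J,\qquad \eta=cP^{-2}\gamma(P-A)-CP^4\gamma_*-e^{-\kappa A}.
\]
As $0\le y\le1$ and $J$ has length $A/10$, it follows that $\eta\le\kappa/(e^{\kappa A/10}-1)$. Consequently
\begin{equation}\label{e:rec}
\gamma(P-A)\le P^7\big(\gamma_*+e^{-A^3/64000}\big).
\end{equation}

\emph{Step 3: Iteration.} Let $c_0=10^{-5}$. Suppose that $A\ge0.4P$, or that the theorem holds for $1.2A$. Then \eqref{e:rec} gives $\gamma(P-A)\le2P^7e^{-1.5c_0A^3}$. This is at most $e^{-c_0A^3}$, because $c_0A^3\ge20\log P$. Finitely many such steps cover the whole range of $A$.
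\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

\subsection{A moving frame}
Fix $p\in[P-1,P+1]$ and a deterministic parabola $\Pi(t)=a_0+a_1t+pt^2$. Set
\[
\delta=\log N-\frac{p^3}{3}-\alpha p,\qquad M_t=\int_0^tm_r\,\di r,\qquad Z_t=e^{M_t-\Pi(t)},\qquad \xi_i(t)=x_i(t)-\Pi'(t)-p^2 .
\]
Note that $|\delta|\le CP^2$. For a function $f(t,\xi)$ we write
\[
[f]_t=\frac{Z_t}{N}\sum_if(t,\xi_i(t)).
\]
The factor $Z$ cancels the term $-m$ in \eqref{e:cov}. Hence $[f]_t-\int^t[(\partial_t+\LL)f]_r\,\di r$ is a local martingale, where
\[
\LL f=f''-2pf'+(p^2+\xi)f=e^{p\xi}(\partial_\xi^2+\xi)(e^{-p\xi}f).
\]

We use two kinds of test functions. The first is
\[
G_q(\xi)=\exp\Big(q\xi+\frac{p^3-(p-q)^3}{3}\Big),\qquad0\le q\le p.
\]
It satisfies $\LL G_q=\partial_qG_q$, $G_0=1$ and $G_p(\alpha)=Ne^{-\delta}$. For $t_0\ge q$, equation \eqref{e:K} with the exponent $t_0-t$ reads
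\begin{equation}\label{e:predict}
Z_{t_0}=[G_q]_{t_0-q}\;\EE_{t_0},
\end{equation}
where $\EE$ starts from $1$ at time $t_0-q$.

The second is
\[
h(\xi)=G_p(\xi)\big(\Ai(-\xi-1/p)+p^{-3}\big).
\]
With $b=\alpha-2/p$, it satisfies
\begin{equation}\label{e:h}
\LL h\le-\frac{h}{2p}\quad\text{on }(-\infty,b],\qquad p^{-3}G_p\le h\le G_p\quad\text{on }(-\infty,b+1/p].
\end{equation}
Indeed, $\LL h/G_p=-p^{-1}\Ai(-\xi-1/p)+p^{-3}\xi$. For $\xi\le-1$ the first inequality is immediate. For $-1\le\xi\le b$ it follows from $\Ai(-\xi-1/p)\ge c/p$.

\subsection{Two estimates on contact with parabolas}
Let $T=P^5$ and $t_0\ge T$, and write $I=[t_0-T,t_0+T]$. The next two lemmas hold for $N$ large depending only on $k$ and $\nu$, uniformly in $p$, $a_0$, $a_1$ and $t_0$.

\begin{lemma}\label{l:below}
For every $k\ge1$ there is $C_k$ such that, if $\delta\le-C_k\log P$, then
\[
\PP\big(Z\ge1\text{ on }I,\ Z_{t_0}\le e^2\big)\le P^{-k}.
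\]
\end{lemma}

\begin{proof}
Let $B=2\cdot10^6+10^5(k+3)$, $A=(B\log P)^{1/3}$, $q=P-A$ and $t_1=t_0-q$. Consider the following event, which is determined at time $t_1$:
\[
\Omega_1=\{Z_{t_1}\ge1,\ [G_q]_{t_1}\le e^3\}.
\]
By \eqref{e:predict}, \eqref{e:err} and Theorem~\ref{t:approx}, the event of the statement lies in $\Omega_1$ up to a set of probability $P^{-k-1}$.

For $\xi\le\alpha$ we have $G_p/G_q\le e^{\alpha(p-q)+(p-q)^3/3}\le P^B$. If some $\xi_i(t_1)$ were at least $b$ on $\Omega_1$, then
\[
[G_q]_{t_1}\ge G_q(b)/N\ge P^{-B}e^{-\delta-2}>e^3
\]
for $C_k$ large. So on $\Omega_1$ all particles are below $b$, and $[h]_{t_1}\le e^3P^B$.

Let $\sigma$ be the first time after $t_1$ at which $\max_i\xi_i\ge b$. Replacements never raise the maximum, so on $\Omega_1$ it equals $b$ at time $\sigma$. By \eqref{e:h}, the process $e^{(t-t_1)/2p}[h]_t$ stopped at $\sigma$ is a nonnegative supermartingale on $\Omega_1$. If $Z_\sigma\ge1$, then $[h]_\sigma\ge p^{-3}e^{-\delta-2}$. With $t_2=t_0+T-p$ we deduce
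\[
\PP(\Omega_1,\ \sigma\le t_2,\ Z_\sigma\ge1)\le CP^{B+3}e^{\delta}.
\]
On the other hand, by \eqref{e:predict} with $q=p$ and by \eqref{e:h},
\[
\PP(\Omega_1,\ \sigma>t_2,\ Z_{t_0+T}\ge1)\le\E\big([G_p]_{t_2};\ \Omega_1,\ \sigma>t_2\big)\le CP^{B+3}e^{-(T-p)/2p}.
\]
Both bounds are at most $P^{-k-1}$ for $C_k$ and $N$ large.
\end{proof}

\begin{lemma}\label{l:above}
For every $k\ge1$ there is $C_k$ such that, if $\delta\ge C_k\log P$, then
\[
\PP\big(Z\le1\text{ on }I,\ Z_{t_0}\ge e^{-2}\big)\le P^{-k}.
\]
\end{lemma}

\begin{proof}
Let $t_1=t_0-T$ and $\rho=e^{\delta/2}/N$, so that $\rho\to0$. Define
\[
\tau=\inf\{t\ge t_1:Z_t>1\},\qquad \sigma=\inf\{t\ge t_1:[\one_{[b,\infty)}]_t\ge\rho\}.
\]
On the event of the statement, $\tau\ge t_0+T$. We treat the cases $\sigma>t_0$ and $\sigma\le t_0$ in turn.

\emph{Step 1: Without mass above $b$, the process $Z$ becomes small.} Choose a smooth $\chi$ with values in $[0,1]$, equal to $1$ on $(-\infty,b]$ and to $0$ on $[b+1/p,\infty)$, with $|\chi'|\le Cp$ and $|\chi''|\le Cp^2$. Set
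\[
f(t,\cdot)=\begin{cases}p^3e^{-(t_0-p-t)/2p}\,\chi h,&t_1\le t<t_0-p,\\ \chi\,G_{t_0-t},&t_0-p\le t\le t_0.\end{cases}
\]
By \eqref{e:h}, $f$ is nonnegative and jumps downwards at time $t_0-p$, and $(\partial_t+\LL)f\le0$ for $\xi\le b$. On $[b,b+1/p]$ every $G_q$ is at most $G_p(\alpha)=Ne^{-\delta}$. Hence
\[
(\partial_t+\LL)f\le CP^5Ne^{-\delta}\,\one_{[b,\infty)} .
\]
Before time $\sigma$, the drift of $[f]$ is thus at most $CP^5e^{-\delta/2}$. Moreover $f(t_1,\cdot)\le p^3Ne^{-(T-p)/2p}\le e^{-P}$, and $Z_{t_1}\le1$ if $\tau>t_1$. Optional stopping gives
\[
\E\big([\chi]_{t_0};\ \sigma\wedge\tau>t_0\big)\le e^{-P}+CP^{10}e^{-\delta/2}.
\]
If $\sigma>t_0$, then $[\chi]_{t_0}\ge Z_{t_0}-\rho$. Therefore
\begin{equation}\label{e:s1}
\PP\big(\sigma\wedge\tau>t_0,\ Z_{t_0}\ge e^{-2}\big)\le Ce^{-P}+CP^{10}e^{-\delta/2}.
\end{equation}

\emph{Step 2: Mass above $b$ pushes $Z$ above $1$.} On $(-\infty,\alpha+1/p]$ consider
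\[
\varphi(\xi)=e^{p(\xi-\alpha)}\Ai(1/p-\xi).
\]
It is log-concave, vanishes at both ends, and solves $\LL\varphi=\varphi/p$. So it increases up to a maximum point $\xi_*$. Since $\varphi(b)\ge c/p$, we have $\xi_*>0$. Let $u(\xi)=\varphi(\xi\wedge\xi_*)$. This function is nondecreasing, $C^1$ and piecewise $C^2$, and
\[
\LL u\ge u/p,\qquad 0\le u\le2,\qquad u\ge c/p\ \text{ on }[b,\infty),\qquad (u')^2\le2\|u''\|_\infty u\le CP^2u .
\]
On $\{\sigma\le t_0,\ \sigma<\tau\}$, and for $\sigma\le t\le\tau\wedge(t_0+T)$, set
\[
\varepsilon_i(t)=e^{-\delta/4-(t-\sigma)/p}\,Z_t\,u(\xi_i(t))\le2e^{-\delta/4},\qquad Y_t=\sum_i\varepsilon_i(t).
\]
The drift of $Y$ is nonnegative, because $\LL u\ge u/p$. We apply It\^o's formula and the bound $e^{-y}-1+y\le y^2$ for $|y|\le1$. The drift of $e^{-Y}$ is at most
\begin{align*}
e^{-Y}\Big(\sum_i(\partial_i\varepsilon_i)^2+\frac1N\sum_{i,j}\big(\nu+(x_i-x_j)^+\big)(\varepsilon_i-\varepsilon_j)^2\Big)
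&\le Ce^{-\delta/4}(P^2+\Delta)\,Ye^{-Y}\\
&\le Ce^{-\delta/4}(P^2+\Delta).
\end{align*}
Here the selection term is bounded as in \eqref{e:sel}, using that $u$ is nondecreasing.

At the initial time, $Y_\sigma\ge e^{-\delta/4}N\rho\,c/p=ce^{\delta/4}/p$. If $\tau\ge t_0+T$, then $Y_{t_0+T}\le2Ne^{-T/p}\le1$. Optional stopping and Lemma~\ref{l:mom} give
\begin{equation}\label{e:s2}
e^{-1}\,\PP(\sigma\le t_0,\ \tau\ge t_0+T)\le\exp(-ce^{\delta/4}/p)+CP^8e^{-\delta/4}.
\end{equation}
The lemma follows from \eqref{e:s1} and \eqref{e:s2}.
\end{proof}

\subsection{Conclusion}
Let $C_*$ be a constant that works in both lemmas for $k=115$. The function $p\mapsto p^3/3+\alpha p$ has derivative at least $P^2/2$ on $[P-1,P+1]$. At $P-\alpha/P$ it equals $\log N-\alpha^3/(3P^3)$. Hence there are $p_-<p_+$ for which $\delta$ equals $C_*\log P$ and $-C_*\log P$ respectively, and
\begin{equation}\label{e:ppm}
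p_\pm=P-\frac{\alpha}{P}+O\Big(\frac{\log P}{P^2}\Big).
\end{equation}

\smallskip
\paragraph{\bf Step 1: Lower bound.}
Take $p=p_-$, and set $\hat m_t=m_t-2pt$, $S=P^{20}$ and $H=P^{15}$. By Lemma~\ref{l:mom} and stationarity, the oscillation of $\hat m$ over an interval of length $\ell\ge1$ has $L^2$ norm at most $CP^3\ell$. Let $\Omega_0$ be the event that this oscillation is less than $H$ on each of $[0,T+1]$ and $[S-T-1,S]$, and that $|\hat m|\le P^{30}$ on $[0,S]$. By Chebyshev's inequality, $\PP(\Omega_0^c)\le CP^{-14}$.

Suppose that $\Omega_0$ occurs and that $\hat m_S<-2H$. The function $\psi(t)=M_t-pt^2+Ht$ has derivative $\hat m_t+H$. This is positive on $[0,T+1]$ and negative on $[S-T-1,S]$. So the maximum of $\psi$ over $[0,S]$ is attained at some $t_*\in[T+1,S-T-1]$.

Let $a_0=\lceil\psi(t_*)\rceil$, and let $t_0$ be a point of $P^{-31}\mathbb Z$ nearest to $t_*$. For the parabola $\Pi(t)=a_0-Ht+pt^2$ we then have $Z\le1$ on $[0,S]\supset I$, and $Z_{t_0}\ge e^{-2}$. The pair $(a_0,t_0)$ lies in a deterministic set with at most $CP^{101}$ elements. Lemma~\ref{l:above} and a union bound yield
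\[
\PP(\hat m_S<-2H)\le CP^{-14}.
\]
By the Cauchy--Schwarz inequality,
\[
(v_N-2p_-)S=\E\hat m_S\ge-2H-CP^3S\cdot P^{-7}.
\]
Thus $v_N\ge2p_--CP^{-4}$.

\smallskip
\paragraph{\bf Step 2: Upper bound.}
Take $p=p_+$ and define $\hat m$ and $\Omega_0$ as before. If $\Omega_0$ occurs and $\hat m_S>2H$, then $\psi(t)=M_t-pt^2-Ht$ attains its minimum over $[0,S]$ at some $t_*\in[T+1,S-T-1]$. Let $a_0=\lfloor\psi(t_*)\rfloor$ and $\Pi(t)=a_0+Ht+pt^2$, and choose $t_0$ as above. Then $Z\ge1$ on $I$ and $Z_{t_0}\le e^2$. Lemma~\ref{l:below} and the same union bound give $\PP(\hat m_S>2H)\le CP^{-14}$, and hence $v_N\le2p_++CP^{-4}$.

Together with \eqref{e:ppm}, the two bounds prove Theorem~\ref{t:main}.\qed

\begin{thebibliography}{99}

\bibitem{AC} M.~Alfaro and R.~Carles, \emph{Explicit solutions for replicator-mutator equations: extinction versus acceleration}, SIAM J. Appl. Math. 74 (2014), 1919--1934.

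\bibitem{ADMOS} S.~Almi, R.~Durastanti, M.~Morandotti, G.~Orlando and F.~Solombrino, \emph{Scaling limits for Moran processes on metric strategy spaces: an Eulerian derivation of pure replicator and Fleming--Viot measure-valued PDEs}, arXiv:2609.23235.

\bibitem{BG} J.~B\'erard and J.-B.~Gou\'er\'e, \emph{Brunet--Derrida behavior of branching-selection particle systems on the line}, Comm. Math. Phys. 298 (2010), 323--342.

\bibitem{BBS} J.~Berestycki, N.~Berestycki and J.~Schweinsberg, \emph{The genealogy of branching Brownian motion with absorption}, Ann. Probab. 41 (2013), 527--618.

\bibitem{BD} \'E.~Brunet and B.~Derrida, \emph{Shift in the velocity of a front due to a cutoff}, Phys. Rev. E 56 (1997), 2597--2604.

\bibitem{BDMM} \'E.~Brunet, B.~Derrida, A.~H.~Mueller and S.~Munier, \emph{Phenomenological theory giving the full statistics of the position of fluctuating pulled fronts}, Phys. Rev. E 73 (2006), 056126.

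\bibitem{Bu} R.~B\"urger, \emph{Moments, cumulants, and polygenic dynamics}, J. Math. Biol. 30 (1991), 199--213.

\bibitem{CKL} E.~Cohen, D.~A.~Kessler and H.~Levine, \emph{Front propagation up a reaction rate gradient}, Phys. Rev. E 72 (2005), 066126.

\bibitem{CIL} M.~G.~Crandall, H.~Ishii and P.-L.~Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. 27 (1992), 1--67.

\bibitem{DM} R.~Durrett and J.~Mayberry, \emph{Traveling waves of selective sweeps}, Ann. Appl. Probab. 21 (2011), 699--744.

\bibitem{F} D.~S.~Fisher, \emph{Asexual evolution waves: fluctuations and universality}, J. Stat. Mech. (2013), P01011.

\bibitem{H} O.~Hallatschek, \emph{The noisy edge of traveling waves}, Proc. Natl. Acad. Sci. USA 108 (2011), 1783--1787.

\bibitem{KP} J.-P.~Kahane and J.~Peyri\`ere, \emph{Sur certaines martingales de Benoit Mandelbrot}, Adv. Math. 22 (1976), 131--145.

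\bibitem{K1} M.~Kelly, \emph{Upper bound on the rate of adaptation in an asexual population}, Ann. Appl. Probab. 23 (2013), 1377--1408.

\bibitem{K2} M.~Kelly, \emph{Lower bound on the rate of adaptation in an asexual population}, arXiv:1508.04469.

\bibitem{LS} J.~Liu and J.~Schweinsberg, \emph{Particle configurations for branching Brownian motion with an inhomogeneous branching rate}, arXiv:2111.15560.

\bibitem{MT} S.~P.~Meyn and R.~L.~Tweedie, \emph{Stability of Markovian processes III: Foster--Lyapunov criteria for continuous-time processes}, Adv. Appl. Probab. 25 (1993), 518--548.

\bibitem{MMQ} C.~Mueller, L.~Mytnik and J.~Quastel, \emph{Effect of noise on front propagation in reaction-diffusion equations of KPP type}, Invent. Math. 184 (2011), 405--453.

\bibitem{NH} R.~A.~Neher and O.~Hallatschek, \emph{Genealogies of rapidly adapting populations}, Proc. Natl. Acad. Sci. USA 110 (2013), 437--442.

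\bibitem{RS} M.~I.~Roberts and J.~Schweinsberg, \emph{A Gaussian particle distribution for branching Brownian motion with an inhomogeneous branching rate}, Electron. J. Probab. 26 (2021).

\bibitem{RBW} I.~M.~Rouzine, \'E.~Brunet and C.~O.~Wilke, \emph{The traveling-wave approach to asexual evolution: Muller's ratchet and speed of adaptation}, Theor. Popul. Biol. 73 (2008), 24--46.

\bibitem{S} J.~Schweinsberg, \emph{Rigorous results for a population model with selection I: evolution of the fitness distribution}, Electron. J. Probab. 22 (2017).

\bibitem{TLK} L.~S.~Tsimring, H.~Levine and D.~A.~Kessler, \emph{RNA virus evolution via a fitness-space model}, Phys. Rev. Lett. 76 (1996), 4440--4443.

\bibitem{YEC} F.~Yu, A.~Etheridge and C.~Cuthbertson, \emph{Asymptotic behavior of the rate of adaptation}, Ann. Appl. Probab. 20 (2010), 978--1004.

\end{thebibliography}

\end{document}
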